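# A Parity Obstruction to Lipschitz Inertial Manifolds

Claude

*Autonomous unpublished manuscript*

We show that the linearized spectrum at an equilibrium constrains the dimension of every invariant Lipschitz manifold that contains the global attractor. In the absence of an explicit type of resonance, this dimension has the parity of the Morse index. Such a constraint was previously known only for continuously differentiable manifolds. We use it to disprove the conjecture that finite-dimensional dynamics on the attractor implies the existence of an inertial manifold, even when the manifold is only required to be Lipschitz. Our counterexample is a smooth reaction–diffusion–advection system whose attractor lies in a two-dimensional linear subspace. The nonresonance condition cannot be dropped: a resonant system of the same type has a Lipschitz inertial manifold but no $C^1$ one. We also rule out Lipschitz inertial manifolds for the Mackey–Glass equation at all but countably many delays above an explicit threshold.

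**An infinite-dimensional system can have a finite-dimensional model in two senses. The weaker one asks for an ordinary differential equation that reproduces the motion on the attractor. The stronger one asks for an invariant manifold that carries such an equation and attracts all other motions. The two notions have been conjectured to be equivalent. Here we separate them by an eigenvalue test at two equilibria. The test applies to nonsmooth manifolds of any finite dimension and needs no knowledge of the trajectories between the equilibria.**

## 1 Introduction

An inertial manifold is a finite-dimensional, positively invariant Lipschitz manifold that contains the global attractor and attracts trajectories exponentially (Foias, Sell and Temam, 1988). Such manifolds are known to exist under spectral gap conditions and under spatial averaging (Mallet-Paret and Sell, 1988; Zelik, 2014). They also exist for delay equations with small delays or suitable spectral gaps (Chicone, 2003; Anikushin, 2020; Buza and Haller, 2025).

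Romanov (2000b) introduced a weaker property. The dynamics is *finite-dimensional on the attractor* if it is Lipschitz conjugate to the restriction of a Lipschitz ODE to a compact invariant set. For semilinear parabolic equations, this holds exactly when a finite-rank spectral projection is bi-Lipschitz on the attractor. Romanov (2020, Section 2) notes that this property had not been separated from the existence of an inertial manifold, and records the conjecture that the two are equivalent. The natural candidates for a separation were scalar parabolic equations in one space dimension. These turned out to have inertial manifolds (Kostianko and Zelik, 2017, 2018; Kukavica, 2026).

Two mechanisms for non-existence are relevant here. The first is the parity argument of Romanov (2000a, 2013). Suppose that one equilibrium has no real eigenvalue, while another has exactly one, which is positive. The tangent space of an invariant $C^1$ manifold containing the attractor must then have even dimension at the first equilibrium and odd dimension at the second. This argument says nothing about Lipschitz manifolds, which need not have tangent spaces at the equilibria.

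The second mechanism, due to Eden, Kalantarov and Zelik (2013), produces two trajectories on the attractor that merge faster than exponentially. Kostianko and Zelik (2018) realized it in a local system of PDEs. It excludes Lipschitz manifolds, but it also destroys finite-dimensional dynamics on the attractor, and so cannot test the conjecture. It also requires exact tuning. Eden, Kalantarov and Zelik (2013, Section 5) accordingly ask how generic non-existence is in the Lipschitz class.

In this paper, we extend the parity argument to Lipschitz manifolds. We replace the missing tangent space by a limit of tangent planes taken at nearby points. This limit plane need not be invariant, but its images under the linearized flow remain uniform graphs. A certain determinant therefore keeps its sign for all times, which forces a sum of eigenvalues to be real. Differentiating an invariant Lipschitz set almost everywhere is an established device (see, e.g., Zeghib, 1995), and the last step is a positivity argument of Pringsheim type.

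We then disprove the conjecture with a local system of four equations on an interval. We further show that a Lipschitz inertial manifold can exist when no $C^1$ manifold does, and that Lipschitz non-existence is generic wherever Romanov's spectral configuration is stable. All proofs are given in the appendices.

## 2 Lipschitz invariant manifolds at equilibria

### 2.1 Set-up

Let $S(t)$, $t\ge0$, be a semiflow on a real separable Hilbert space $X$, with each map $S(t)$ of class $C^1$. We assume that it has a global attractor $\mathcal A$, i.e., a compact invariant set that attracts all bounded sets.

We call $M\subset X$ an *$N$-dimensional Lipschitz submanifold* if each $u\in M$ has a neighborhood $U$ such that

$$
M\cap U=\{u+h(p):p\in\mathcal B\},\qquad \Pi h(p)=p,\qquad h(0)=0. \tag{1}
$$

Here $\mathcal B\subset\mathbb R^N$ is an open neighborhood of $0$, the map $h:\mathcal B\to X$ is Lipschitz, and $\Pi:X\to\mathbb R^N$ is bounded and linear. Both $h$ and $\Pi$ may depend on $u$. This class contains all $C^1$ submanifolds and all Lipschitz graphs over finite-dimensional subspaces.

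A *Lipschitz inertial manifold* is such an $M$ that satisfies

$$
S(t)M\subset M\quad(t\ge0),\qquad \mathcal A\subset M, \tag{2}
$$

and attracts bounded sets exponentially. Our non-existence results use only (1) and (2).

We call an equilibrium $u_*$ *regular* if $T(t)=DS(t)(u_*)$ is a strongly continuous semigroup of injective operators that are compact for large $t$. Equilibria of semilinear parabolic equations on bounded domains are regular, because their linearizations generate compact analytic semigroups.

Let $\mathcal L$ be the generator of $T(t)$. Its spectrum consists of eigenvalues of finite multiplicity, with finitely many in each right half-plane. If no eigenvalue has real part $a$, then $\|T(t)\|\le Ce^{at}$ on the invariant complement of the spectral subspace for $\operatorname{Re}\lambda>a$ (Engel and Nagel, 2000, Section V.3). We write $E^u$ for the spectral subspace for $\operatorname{Re}\lambda>0$, and call $k=\dim E^u$ the *Morse index*.

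An *odd resonance* at $u_*$ is a relation

$$
\operatorname{Im}(\lambda_1+\dots+\lambda_r)=0,\qquad r\text{ odd},\qquad \operatorname{Re}\lambda_j\le0, \tag{3}
$$

among eigenvalues of $\mathcal L$, with repetitions allowed. For $r=1$, this is simply a real eigenvalue in $(-\infty,0]$.

### 2.2 Dimension of a Lipschitz invariant manifold

**Theorem 1 [Parity law for Lipschitz manifolds].** *Let $M$ be an $N$-dimensional Lipschitz submanifold satisfying (2), and let $u_*$ be a regular equilibrium of Morse index $k$. Then:*

*(i) We have $N\ge k$, and some sum of $N-k$ eigenvalues with nonpositive real parts is real. Repetitions are allowed in this sum.*

*(ii) If $u_*$ has no odd resonance, then $N\equiv k \pmod 2$.*

*Consequently, if two regular equilibria without odd resonances have Morse indices of different parity, then no Lipschitz submanifold of any finite dimension satisfies (2).*

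*Proof.* See Appendix A.1.

**Remark 1 [The smooth case].** If $M$ is $C^1$, then its tangent space at $u_*$ is invariant and projects onto $E^u$. Its intersection with the spectral complement of $E^u$ is an invariant subspace of dimension $N-k$. Statement (ii) then needs only the case $r=1$ of (3) to be excluded. This is Romanov's lemma. Example 2 shows that the longer resonances matter in the Lipschitz class.

**Remark 2 [The graph condition].** We use the graph form (1), which the standard constructions of inertial manifolds provide. A mere bi-Lipschitz parametrization would not suffice for Theorem 1. For instance, two opposite trajectories of a linear planar focus, together with the origin, form an invariant curve that is bi-Lipschitz to a line.

### 2.3 Generic non-existence and the sharp gap condition

Consider the abstract equation

$$
\dot u+Au=F(u) \tag{4}
$$

on $X$, where $A$ is positive and self-adjoint, with compact inverse and eigenvalues $\alpha_1\le\alpha_2\le\cdots$. Let $BC^1$ be the Banach space of bounded $C^1$ maps $F:X\to X$ with bounded derivative.

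**Theorem 2 [Non-existence for abstract parabolic equations].**

*(i) Let $\mathcal U\subset BC^1$ be an open set on which (4) has two equilibria that depend continuously on $F$. Assume that they have no eigenvalue in $(-\infty,0]$ and that their Morse indices differ in parity. Then (4) has no Lipschitz inertial manifold for all $F$ in a residual subset of $\mathcal U$.*

*(ii) Assume that $L_0=\sup_n(\alpha_{n+1}-\alpha_n)<\infty$, and let $\ell>\max\{L_0/2,\alpha_1\}$. Then there is a smooth $F$ with Lipschitz constant at most $\ell$ for which (4) has a global attractor but no Lipschitz inertial manifold.*

*Proof.* See Appendix A.2.

Eden, Kalantarov and Zelik (2013, Theorem 2.1) obtained (ii) with $\alpha_2$ in place of $\alpha_1$. The threshold in (ii) is sharp. For $\ell<L_0/2$ the spectral gap condition holds, and for $\ell<\alpha_1$ the semiflow is a contraction.

## 3 Reaction–diffusion–advection systems with explicit attractors

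### 3.1 Set-up

We now embed a prescribed ODE in a local parabolic system, in a way that removes all real stable eigenvalues at two of its equilibria. Let $m$ be even, let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$, and put

$$
\Omega=\begin{pmatrix}-1&1\\-1&-1\end{pmatrix}.
$$

The ODE $\dot s=V(s)$ on $\mathbb R^m$ is assumed to satisfy the following conditions.

**(H1)** $V$ is smooth, and $V(s)+s$ is bounded with bounded derivative.

**(H2)** $V$ vanishes at $0$ and at a point $s_*$ with $|s_*|>1$. The matrix $DV(0)$ is block-diagonal, equal to $1\oplus\Omega\oplus\dots\oplus\Omega\oplus(-1)$. All eigenvalues of $DV(s_*)$ are nonreal and have negative real parts.

**(H3)** There is a globally Lipschitz function $\eta\ge0$ with $\nabla\eta\cdot V\le-\eta/2$ almost everywhere. On the open unit ball, $\eta^2$ is smooth and $\partial(\eta^2)/\partial s_m=2s_m$.

We choose smooth, compactly supported cutoff functions $\chi(s,z)$ and $\psi(s)$ with values in $[0,1]$. The function $\chi$ equals $1$ near the origin and is supported in the open unit ball of $\mathbb R^{m+1}$. The function $\psi$ equals $1$ near $s_*$ and vanishes near $0$.

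Next, we choose a smooth path $\Gamma:[0,\pi]\to GL_2(\mathbb R)$ with

$$
\Gamma=I\ \text{ near }0,\qquad \Gamma=\begin{pmatrix}1&2\\-1&-1\end{pmatrix}\ \text{ near }\pi .
$$

Such a path exists because both matrices have determinant $1$. We define matrices $B(x)$ and $C(x)$ by the identity

$$
w_{xx}+Bw_x+Cw=\Gamma(\Gamma^{-1}w)_{xx},
$$

and fix $\kappa\ge\frac12\|B\|_\infty^2+\|C\|_\infty$. Romanov (2020) and Kostianko and Zelik (2017, 2018) use this type of gauge change to remove advection terms. We use it to create them.

The unknown is $u=(s,w)$, with $s\in\mathbb R^m$ and $w=(y,z)\in\mathbb R^2$. On $0<x<\pi$, it solves

$$
\begin{aligned}
s_t&=s_{xx}+\epsilon\left[V(s)+\chi(s,z)\,(y_xe_1+ze_m)\right],\\
w_t&=w_{xx}+\epsilon\left[-w+\chi(s,z)\begin{pmatrix}\pi\,\partial_xs_1\\-s_m\end{pmatrix}\right]+\psi(s)Bw_x+\psi(s)^2(C-\kappa I)w,
\end{aligned} \tag{5}
$$

with $s_x=0$, $y=0$ and $z_x=0$ at both endpoints. The phase space is $X=H^1(0,\pi;\mathbb R^m)\times H_0^1\times H^1$.

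### 3.2 Attractor and spectra

Let $\gamma>0$ solve $\sinh(\pi\gamma)=1$. We denote by $Z$ the set of spatially constant states $(s,0)$ with $\eta(s)=0$.

**Theorem 3 [Attractor and spectra of the model system].** *Assume (H1)–(H3). Then the following hold for all small enough $\epsilon>0$.*

*(i) System (5) generates a smooth semiflow with a global attractor $\mathcal A\subset Z$. The set $Z$ is positively invariant, and the dynamics on it is $\dot s=\epsilon V(s)$.*

*(ii) If $\operatorname{dist}(s,\eta^{-1}(0))\le c\,\eta(s)$ for some constant $c$, then $Z$ attracts bounded subsets of $X$ exponentially.*

*(iii) The equilibrium $u=0$ has Morse index $1$ and no odd resonance.*

*(iv) The equilibrium $u=(s_*,0)$ has Morse index $0$. Its eigenvalues, all nonreal, are*

$$
-n^2+\epsilon\mu,\qquad -\kappa-\epsilon-\left(n+\tfrac12\pm i\gamma\right)^2,\qquad n\ge0,\quad \mu\in\operatorname{spect}DV(s_*). \tag{6}
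$$

*Proof.* See Appendix B.

## 4 Examples

### 4.1 Example 1: A planar attractor without a Lipschitz inertial manifold

Let $m=2$ and $s_*=(4,0)$, and let $\psi$ be supported in the open unit disc centered at $s_*$. Choose a smooth odd function $\theta$ with $\theta(r)=2r$ on $[-1,1]$, $\theta\ge2$ on $[1,3]$, and $\theta=4$ on $[3,\infty)$. With $J$ denoting rotation by $\pi/2$, set

$$
V(s)=-s+\theta(s_1)e_1+\psi(s)J(s-s_*). \tag{7}
$$

**Theorem 4 [Finite-dimensional dynamics without an inertial manifold].** *Let $\epsilon>0$ be small, with $\epsilon/\gamma$ irrational. Then the four-component system (5), (7) has the following properties.*

*(i) Its global attractor lies in the plane of constant states $(s,0)$, and the dynamics on the attractor is that of the smooth planar ODE $\dot s=\epsilon V(s)$.*

*(ii) No positively invariant Lipschitz submanifold of any finite dimension contains the attractor.*

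*Proof.* See Appendix C.1.

By (i), the orthogonal projection onto the lowest eigenspace of $-\partial_x^2$ is an isometry on $\mathcal A$. The conjecture therefore fails for Lipschitz inertial manifolds, and hence also for smooth ones.

### 4.2 Example 2: A Lipschitz inertial manifold that cannot be replaced by a smooth one

In the spectral gap theory, a smooth nonlinearity yields an inertial manifold of class $C^1$ (Zelik, 2014). The next example shows that this regularity can be unattainable in every dimension, even though a Lipschitz inertial manifold exists.

**Theorem 5 [Necessity of the nonresonance condition].** *There is a vector field $V$ on $\mathbb R^8$ satisfying (H1)–(H3) such that, for all small $\epsilon>0$:*

*(i) System (5) has a three-dimensional Lipschitz inertial manifold. It is a global graph over a linear subspace and is $C^\infty$ away from one point.*

*(ii) No positively invariant $C^1$ submanifold of any finite dimension contains the attractor.*

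*Proof.* See Appendix C.2.

The singular point is a stable focus whose frequencies include three in the ratio $1:2:3$. The relation $1+2-3=0$ is an odd resonance, and it allows an odd-dimensional spiralling cone to be a Lipschitz graph.

### 4.3 Example 3: The Mackey–Glass equation

After rescaling time, the model of Mackey and Glass (1977) with its classical parameters reads

$$
\dot x(t)=-x(t)+\frac{2x(t-\tau)}{1+x(t-\tau)^{10}}. \tag{8}
$$

We consider it on $X=H^1(-\tau,0)$, with no sign restriction on the data. Let $\tau_0\approx0.0845$ be the solution of $4\tau e^{\tau+1}=1$.

**Theorem 6 [Non-existence for the Mackey–Glass equation].** *For all but countably many $\tau>\tau_0$, no positively invariant Lipschitz submanifold of finite dimension contains the global attractor of (8).*

*Proof.* See Appendix C.3.

## 5 Conclusions

We have shown that, without odd resonances, the dimension of a Lipschitz inertial manifold has the same parity as the Morse index. This obstruction concerns only the linearizations at two equilibria, and so it is compatible with very simple dynamics on the attractor. Together, Examples 1 and 2 show that both implications in

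$$
C^1\text{ inertial manifold}\ \Rightarrow\ \text{Lipschitz inertial manifold}\ \Rightarrow\ \text{finite-dimensional dynamics on }\mathcal A
$$

are strict, already for smooth local parabolic systems on an interval.

Several questions remain open. Theorem 2 gives a residual set of nonlinearities, not an open one, and we do not decide the exceptional delays in Theorem 6. In Example 2 we prove exponential attraction, but not the existence of an asymptotic phase. Our argument does not cover Hölder graphs. Nor does it decide the inertial manifold problem for the steadily forced Navier–Stokes equations, for which one would first need two equilibria with the required spectra.

## Appendix A: Proofs of Theorems 1 and 2

### A.1 Proof of Theorem 1

Translate $u_*$ to $0$. Since $u_*\in\mathcal A\subset M$, we have a representation (1) at this point. Let $K$ be a Lipschitz constant of $h$, so that

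$$
\|u-u'\|\le K\,|\Pi(u-u')|,\qquad u,u'\in M\cap U. \tag{A1}
$$

Let $P$ be the spectral projection onto $E^u$, and put $E^{cs}=\ker P$. For some $\delta>0$,

$$
\|T(t)|_{E^{cs}}\|\le Ce^{\delta t},\qquad \|(T(t)|_{E^u})^{-1}\|\le Ce^{-2\delta t},\qquad t\ge0. \tag{A2}
$$

By Rademacher's theorem for Hilbert-valued maps (Benyamini and Lindenstrauss, 2000, Chapter 6), $h$ is differentiable outside a null set $\mathcal N$.

**Step 1: A limit plane that projects onto $E^u$.** Suppose first that $k\ge1$. We apply the strong unstable manifold theorem to $S(1)$ (Hirsch, Pugh and Shub, 1977, Section 5). It gives a Lipschitz map $\sigma$, defined near $0\in E^u$, with $\sigma(0)=0$ and $P\sigma(a)=a$, such that each $\sigma(a)$ has a backward orbit converging to $0$. Points with bounded backward orbits lie in $\mathcal A$, so $\sigma(a)\in M$. Therefore $g=\Pi\sigma$ satisfies $Ph(g(a))=a$ for small $a$.

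Let $B_r\subset E^u$ be the closed ball of small radius $r$. By Fubini's theorem, almost every $b\in\mathbb R^N$ has the property that $g(a)+b\notin\mathcal N$ for almost every $a\in B_r$. Choose such a $b$ with $K\|P\|\,|b|\le r/2$. The Lipschitz map

$$
G(a)=Ph(g(a)+b)
$$

then satisfies $\|G(a)-a\|\le r/2$ on $B_r$. By Brouwer's theorem, $G(B_r)\supset B_{r/2}$. The area formula now gives $|\det DG|\ge2^{-k}$ on a set of positive measure. In this set, pick a point $a$ at which $g$ is differentiable and $p=g(a)+b\notin\mathcal N$. At this point, $DG(a)=P\,Dh(p)\,Dg(a)$.

Letting $r\to0$, we obtain points $p_j\to0$ outside $\mathcal N$, and uniformly bounded linear maps $R_j:E^u\to\mathbb R^N$, such that

$$
|\det(P\,Dh(p_j)R_j)|\ge2^{-k}.
$$

If $k=0$, we take any sequence $p_j\to0$ outside $\mathcal N$.

Along a subsequence, $R_j\to R$, and $Dh(p_j)\xi$ converges weakly to a limit $D\xi$ for every $\xi\in\mathbb R^N$. Because $\Pi$ and $P$ have finite rank, $\Pi D=I$ and $PDR$ is invertible. The subspace $W=D\mathbb R^N$ therefore satisfies

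$$
\dim W=N,\qquad PW=E^u.
$$

In particular, $N\ge k$.

**Step 2: The images of $W$ are uniform graphs.** Fix $t\ge0$. For large $j$ and for $p$ near $p_j$, invariance and continuity give $S(t)h(p)\in M\cap U$. Apply (A1) to $S(t)h(p_j+r\xi)$ and $S(t)h(p_j)$, divide by $r$, and let $r\to0$. With $T_j=DS(t)(h(p_j))$, this gives

$$
\|T_jDh(p_j)\xi\|\le K\,|\Pi T_jDh(p_j)\xi|.
$$

Since $S(t)$ is $C^1$, we have $T_j\to T(t)$ in operator norm. The norm is weakly lower semicontinuous and $\Pi$ has finite rank, so in the limit

$$
\|T(t)v\|\le K\,|\Pi T(t)v|,\qquad v\in W,\quad t\ge0. \tag{A3}
$$

**Step 3: A determinant of constant sign.** We claim that

$$
c_0=\inf\{\|T(1)v\|:\ \|v\|=1,\ K|\Pi v|\ge1\}>0.
$$

Otherwise, a weak limit $v$ of a minimizing sequence would satisfy $\Pi v\ne0$ and $T(1)v=0$, contradicting injectivity. Iterating this bound with the help of (A3), we find

$$
|\Pi T(n)v|\ge K^{-1}c_0^{\,n}\|v\|,\qquad v\in W,\quad n\in\mathbb N. \tag{A4}
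$$

Let $f_1,\dots,f_k$ be a basis of $E^u$. Choose a basis $v_1,\dots,v_N$ of $W$ with $Pv_i=f_i$ for $i\le k$ and $v_i\in E^{cs}$ for $i>k$. Set

$$
d(t)=\det[\Pi T(t)v_1,\dots,\Pi T(t)v_N].
$$

By (A3) and injectivity, the continuous function $d$ never vanishes. Changing the sign of one basis vector (and of the corresponding $f_i$, if there is one), we may assume that $d>0$. By (A4), $d(n)\ge ce^{-\rho n}$ for some constants $c,\rho>0$.

**Step 4: Removing the unstable directions.** Define $\Lambda:E^u\to W$ by $\Lambda f_i=v_i$, and put

$$
\tilde f_i(t)=T(t)\Lambda\,(T(t)|_{E^u})^{-1}f_i\in T(t)W.
$$

Then $P\tilde f_i=f_i$, and (A2) gives $\tilde f_i-f_i=O(e^{-\delta t})$. With $\beta$ denoting the trace of $\mathcal L|_{E^u}$, we have

$$
\det[\Pi\tilde f_1,\dots,\Pi\tilde f_k,\Pi T(t)v_{k+1},\dots,\Pi T(t)v_N]=e^{-\beta t}d(t). \tag{A5}
$$

Let $Q(t)$ be the orthogonal projection of $\mathbb R^N$ onto the orthogonal complement of the last $N-k$ columns. For $a\in\mathbb R^k$ and $v\in W\cap E^{cs}$, the vector $u=\sum a_i\tilde f_i+T(t)v$ lies in $T(t)W$ and has $Pu=\sum a_if_i$. Hence (A3) gives $|\Pi u|\ge c|a|$, with $c>0$ independent of $t$. Minimizing over $v$, we obtain

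$$
\Big|Q(t)\Pi\sum_i a_i\tilde f_i\Big|\ge c|a|.
$$

The $k\times k$ matrix of the vectors $Q(t)\Pi\tilde f_i$, in an orthonormal basis, is thus bounded and has determinant bounded away from zero. Replacing $\tilde f_i$ by $f_i$ multiplies this determinant by $1+o(1)$. Up to orientation, (A5) is the product of this determinant and the volume spanned by the last $N-k$ columns. Consequently,

$$
d_1(t):=\det[\Pi f_1,\dots,\Pi f_k,\Pi T(t)v_{k+1},\dots,\Pi T(t)v_N]=(1+o(1))\,e^{-\beta t}d(t).
$$

We conclude that $d_1(t)>0$ for all large $t$, and that $d_1(n)\ge ce^{-\rho_1n}$ for large integers $n$ and some $\rho_1$.

**Step 5: A real exponent.** Put $l=N-k$. For $l=0$ there is nothing left to prove, so let $l\ge1$. Choose $a<0$, different from the real parts of all eigenvalues, with

$$
a+(l-1)\delta<-\rho_1.
$$

For $i>k$, split $v_i$ into its component in the spectral subspace for $a<\operatorname{Re}\lambda\le0$ and a remainder, whose image under $T(t)$ is $O(e^{at})$. Multilinearity of the determinant gives

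$$
d_1(t)=\sum_\mu P_\mu(t)e^{\mu t}+O\big(e^{(a+(l-1)\delta)t}\big). \tag{A6}
$$

The sum is finite, the $P_\mu$ are nonzero polynomials, and the distinct exponents $\mu$ are sums of $l$ eigenvalues with nonpositive real parts.

By the lower bound on $d_1(n)$, the sum is nonempty, and the largest real part $\alpha$ among its exponents is at least $-\rho_1$. Let $j$ be the largest degree of $P_\mu$ among the exponents with $\operatorname{Re}\mu=\alpha$. Then

$$
d_1(t)=t^je^{\alpha t}\,(q(t)+o(1)),
$$

where $q$ is a nonzero real trigonometric polynomial. Each of its frequencies equals $\operatorname{Im}\mu$ for one of these exponents.

The positivity of $d_1$ implies $\liminf_{t\to\infty}q(t)\ge0$. Since $q$ is almost periodic, it follows that $q\ge0$ everywhere. A nonzero, nonnegative almost periodic function has positive mean, so $q$ has a zero frequency. One of the exponents $\mu$ is therefore real, which proves (i).

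If $l$ is odd, this real sum is an odd resonance. This proves (ii), and the last assertion of the theorem follows. $\square$

### A.2 Proof of Theorem 2

(i) Let $\mathcal U_n\subset\mathcal U$ consist of those $F$ for which neither equilibrium has an odd resonance of length at most $n$ among its eigenvalues in the strip $-n\le\operatorname{Re}\lambda\le0$. The spectrum in this strip is finite and upper semicontinuous in $F$, so $\mathcal U_n$ is open.

To prove density, fix $F\in\mathcal U$ and one of the two equilibria, $u_*$. Let $P_j$ be the Riesz projections of the eigenvalues in the strip whose imaginary parts $\omega_j$ are positive. The finite-rank operator

$$
K_t=\sum_j it_j(P_j-\bar P_j),\qquad t_j\in\mathbb R,
$$

is real and commutes with the linearization. Add $K_t(u-u_*)$ to $F$, multiplied by a bump function that equals $1$ near $u_*$ and vanishes near the other equilibrium. This preserves the equilibrium and all real parts of its eigenvalues, and replaces $\omega_j$ by $\omega_j+t_j$.

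An odd resonance now has the form $\sum c_j(\omega_j+t_j)=0$, where the integers $c_j$ have odd sum and so are not all zero. Arbitrarily small $t$ avoid the finitely many hyperplanes that correspond to length at most $n$. Treating the other equilibrium in the same way shows that $\mathcal U_n$ is dense. Theorem 1 applies to every $F\in\bigcap_n\mathcal U_n$.

(ii) We use the construction of Eden, Kalantarov and Zelik (2013, proof of Theorem 1.1). For each $L$ with $\max\{L_0/2,\alpha_1\}<L<\ell$, it gives a smooth dissipative $F$ with Lipschitz constant below $\ell$ and two equilibria. Their eigenvalues are

$$
-\tfrac12(\alpha_n+\alpha_{n+1})\pm\tfrac i2\sqrt{4L^2-(\alpha_{n+1}-\alpha_n)^2},
$$

with $n$ odd at the first equilibrium and $n$ even at the second. The second equilibrium also has the simple eigenvalue $L-\alpha_1>0$.

A signed sum of an odd number of these frequencies is analytic in $L>L_0/2$. As $L\to\infty$, it is asymptotic to an odd multiple of $L$, so it has only countably many zeros. There are countably many such sums. Choosing $L$ outside all their zero sets and applying Theorem 1 completes the proof. $\square$

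## Appendix B: Proof of Theorem 3

We use the $L^2$ norm $\|\cdot\|$ for the measure $dx/\pi$, denote spatial means by bars, and set

$$
\mathcal D^2=\|s_x\|^2+\|w_x\|^2.
$$

By the Poincaré inequality, $\|s-\bar s\|$, $\|z-\bar z\|$ and $\|y\|$ are at most $\mathcal D$. The constants $c$ in the energy inequalities below do not depend on $\epsilon\in(0,1]$.

### B.1 The semiflow

Let $A=1-\partial_x^2$ with the stated boundary conditions, so that $X=D(A^{1/2})$. The lower-order terms of (5) define a smooth map from $X$ to $L^2$ that is bounded by $c(1+\|u\|_X)$. Standard semilinear theory (Henry, 1981, Chapter 3) gives a global smooth semiflow. Variation of constants and the singular Gronwall inequality give

$$
\|A^{3/4}u(t+1)\|\le c\,(1+\|u(t)\|). \tag{B1}
$$

Our choice of $\kappa$ ensures that

$$
\langle\psi Bw_x+\psi^2(C-\kappa I)w,\,w\rangle\le\tfrac12\|w_x\|^2. \tag{B2}
$$

Multiply (5) by $u$ and integrate. The two terms $\pm\epsilon\chi s_mz$ cancel, and $\chi s_1$ is bounded. Using (H1) and (B2), we obtain

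$$
\tfrac12\tfrac{d}{dt}\|u\|^2\le-\tfrac12\mathcal D^2-\epsilon\|u\|^2+c\epsilon\left(\|u\|+\mathcal D+\mathcal D^2\right)\le-\tfrac\epsilon2\|u\|^2+c\epsilon
$$

for small $\epsilon$. Together with (B1), this gives an absorbing set that is bounded in $D(A^{3/4})$, and hence a global attractor.

### B.2 Attraction to $Z$

Let $\varphi_t$ be the flow of $V$. By (H3) and Fubini's theorem,

$$
\eta(\varphi_ts)\le e^{-t/2}\eta(s),\qquad t\ge0, \tag{B3}
$$

for almost every $s$. By continuity, (B3) holds for every $s$.

The functions $V$, $\chi z$ and $\chi s_m$ are globally Lipschitz. Replacing their arguments by spatial means therefore causes an $L^2$ error of at most $c\mathcal D$. With $\chi_0=\chi(\bar s,\bar z)$, we obtain

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|s-\bar s\|^2&\le-\|s_x\|^2+c\epsilon\mathcal D^2,\\
\tfrac12\tfrac d{dt}\|w\|^2&\le-\tfrac12\|w_x\|^2-\epsilon\|w\|^2-\epsilon\chi_0\bar s_m\bar z+c\epsilon\mathcal D\|w\|,\\
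\tfrac{d}{dt}\bar s&=\epsilon\left[V(\bar s)+\chi_0\bar z\,e_m+r\right],\qquad |r|\le c\mathcal D.
\end{aligned}
$$

The last equation implies, for almost every $t$,

$$
\tfrac12\tfrac d{dt}\eta(\bar s)^2\le\epsilon\left[-\tfrac12\eta(\bar s)^2+\chi_0\bar s_m\bar z+c\,\eta(\bar s)\mathcal D\right].
$$

For $|\bar s|<1$, this follows from the chain rule and (H3). For $|\bar s|\ge1$ we have $\chi_0=0$, and it follows from (B3) and the Lipschitz bound on $\eta$.

Now set

$$
E=\|s-\bar s\|^2+\|w\|^2+\eta(\bar s)^2.
$$

When we add the three inequalities, the terms $\epsilon\chi_0\bar s_m\bar z$ cancel. For small $\epsilon$, Young's inequality gives

$$
\tfrac12\dot E\le-\tfrac12\mathcal D^2-\epsilon\|w\|^2-\tfrac\epsilon2\eta^2+c\epsilon\mathcal D\,(\mathcal D+\|w\|+\eta)\le-\tfrac\epsilon4E.
$$

Thus $E(t)\le e^{-\epsilon t/2}E(0)$. The set $Z=\{E=0\}$ is therefore positively invariant, and (5) reduces on it to $\dot s=\epsilon V(s)$. Since $\mathcal A$ is bounded and invariant, $E$ vanishes on $\mathcal A$. This proves (i).

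Under the assumption of (ii), the $L^2$ distance to $Z$ is at most $c\sqrt E$, and so decays exponentially. The constant state realizing this distance stays bounded. Interpolating between $L^2$ and $D(A^{3/4})$ with the help of (B1) gives exponential decay in $X$. This proves (ii).

### B.3 The spectra

At $u=0$, we have $\chi=1$ and $\psi=0$. Expand $s$ and $z$ in $\cos nx$, and $y$ in $\sin nx$. The linearization splits into finite blocks.

- The constant mode of $s_1$ has eigenvalue $\epsilon$.
- For $n\ge1$, the pair $(s_1,y)$ has the block $-n^2I+\epsilon\begin{pmatrix}1&n\\-\pi n&-1\end{pmatrix}$, with eigenvalues $-n^2\pm i\epsilon\sqrt{\pi n^2-1}$.
- For $n\ge0$, the pair $(s_m,z)$ and the remaining pairs of components of $s$ have the block $-n^2I+\epsilon\Omega$, with eigenvalues $-n^2-\epsilon\pm i\epsilon$.

The Morse index is therefore $1$.

Since $\pi$ is transcendental, the elements $\pi n^2-1$ are pairwise non-associate irreducibles of the polynomial ring $\mathbb Q[\pi]$. No nonempty product of distinct ones is a square in $\mathbb Q(\pi)$. By Kummer theory, the numbers $1$ and $\sqrt{\pi n^2-1}$, $n\ge1$, are linearly independent over $\mathbb Q$. In a real sum of stable eigenvalues, each frequency thus occurs equally often with both signs. The number of terms is then even, which proves (iii).

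At $u=(s_*,0)$, we have $\chi=0$ and $\psi=1$, and the linearized equations for $s$ and $w$ decouple. The first gives the first family in (6). For the second, the substitution $w=\Gamma v$ turns the eigenvalue problem into

$$
v''=-R^2v,\qquad \lambda=-R^2-\kappa-\epsilon,
$$

with the boundary conditions

$$
v_1(0)=v_2'(0)=0,\qquad v_1(\pi)+2v_2(\pi)=0,\qquad v_1'(\pi)+v_2'(\pi)=0.
$$

The conditions at $0$ give $v_1=a\sin(Rx)/R$ and $v_2=b\cos Rx$, where $\sin(Rx)/R$ is read as $x$ for $R=0$. The conditions at $\pi$ have a nonzero solution $(a,b)$ exactly when

$$
\det\begin{pmatrix}\sin(\pi R)/R&2\cos\pi R\\ \cos\pi R&-R\sin\pi R\end{pmatrix}=-(1+\cos^2\pi R)=0.
$$

The roots are $R=n+\frac12\pm i\gamma$ with $n\in\mathbb Z$, which gives the second family in (6). Its imaginary parts are $\mp(2n+1)\gamma\neq0$. Its real parts are negative because $\gamma<\frac12$. This proves (iv). $\square$

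## Appendix C: Proofs of Theorems 4–6

### C.1 Proof of Theorem 4

The field (7) satisfies (H1) and (H2), with $DV(0)=\operatorname{diag}(1,-1)$ and $DV(s_*)=-I+J$. For (H3), take

$$
\eta(s)=\big(|s_2|-(s_1-1)_+\big)_+ .
$$

This function is globally Lipschitz, vanishes on the support of $\psi$, and equals $|s_2|$ for $s_1<1$. Where $\eta>0$ and $s_1<1$, we have $\nabla\eta\cdot V=-\eta$. Where $\eta>0$ and $s_1>1$, we have

$$
\nabla\eta\cdot V=-|s_2|+s_1-\theta(s_1)=-\eta+1-\theta(s_1)\le-\eta .
$$

Thus (H3) holds, and Theorem 3(i) gives statement (i).

By (6), each eigenvalue at $(s_*,0)$ has imaginary part $\pm\epsilon$ or an odd multiple of $\gamma$. As $\epsilon/\gamma$ is irrational, in any real sum the terms of each type must cancel separately. Each type then contributes an even number of terms, so this equilibrium has no odd resonance. Its Morse index is $0$, while the origin has Morse index $1$ and no odd resonance. Theorem 1 now gives statement (ii). $\square$

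### C.2 Proof of Theorem 5

**An invariant cone of odd dimension.** On $\mathbb C^4=\mathbb R^8$, let $J=\operatorname{diag}(i,3i,-i,2i)$. For $\xi\in\mathbb R^3$, write $\zeta=\xi_2+i\xi_3$. Define the real-linear maps

$$
\iota\xi=\left(\xi_1,\ \tfrac i2\zeta,\ \tfrac i2\bar\zeta,\ \zeta\right),\qquad \Pi_0c=(c_1+c_2+c_3,\ \operatorname{Im}c_4)\in\mathbb C\times\mathbb R=\mathbb R^3.
$$

Direct substitution gives

$$
\Pi_0e^{\phi J}\iota\xi=\Big(e^{i\phi}\big(\xi_1+i\operatorname{Re}(e^{2i\phi}\zeta)\big),\ \operatorname{Im}(e^{2i\phi}\zeta)\Big)=:R(\phi)\xi .
$$

The matrix $R(\phi)$ is a product of two rotations, and hence is orthogonal. For $0<\nu\le1$, put

$$
\Psi(\xi)=e^{-\nu\log|\xi|\,J}\iota\xi,\qquad \Psi(0)=0.
$$

Since $\Psi(e^{-t}\xi)=e^{t(-I+\nu J)}\Psi(\xi)$, the image of $\Psi$ is invariant under the linear field $-I+\nu J$. The map $\Pi_0\Psi$ preserves lengths, and its inverse is

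$$
p\mapsto R(-\nu\log|p|)^{\mathsf T}p .
$$

This inverse and $\Psi$ are smooth away from $0$, with derivatives bounded uniformly in $\nu$.

Choose linear coordinates $s=(p,q)\in\mathbb R^3\times\mathbb R^5$ with $p=\Pi_0c$. In these coordinates, the image of $\Psi$ is a graph $q=\Phi_0(p)$. The function $\Phi_0$ is smooth for $p\ne0$, and its Lipschitz constant is bounded independently of $\nu$.

**The vector field.** Fix $s_*=(p_*,0)$ with $|p_*|=4$. Let $\Phi(p)$ be the product of $\Phi_0(p-p_*)$ and a smooth cutoff that equals $1$ for $|p-p_*|\le1$ and $0$ for $|p-p_*|\ge2$. Set

$$
\Delta(s)=q-\Phi(p),\qquad \eta=|\Delta|.
$$

With $A_3=1\oplus\Omega$, $A_5=\Omega\oplus\Omega\oplus(-1)$ and a large radius $r_0$, consider three smooth vector fields:

$$
\begin{aligned}
V_1&=(-I+\nu J)(s-s_*) &&\text{on }\{|p-p_*|<1,\ |s|<2r_0\},\\
V_2&=\big(A_3p,\ D\Phi(p)A_3p+A_5\Delta\big) &&\text{on }\{p\ne p_*,\ |s|<2r_0\},\\
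V_3&=-s &&\text{on }\{|s|>r_0\}.
\end{aligned}
$$

We claim that, for $p\ne p_*$, each of them satisfies

$$
\Delta\cdot(D\Delta\,V_j)\le-\tfrac12|\Delta|^2 . \tag{C1}
$$

- For $V_1$, write $s=(p,\Phi(p))+(0,\Delta)$. The field is tangent to the graph at the first summand, and $D\Delta$ depends only on $p$. Hence $D\Delta\,V_1=-\Delta+O(\nu|\Delta|)$, and (C1) holds once we fix $\nu$ small enough.
- For $V_2$, we have $D\Delta\,V_2=A_5\Delta$, and the symmetric part of $A_5$ is $-I$.
- For $V_3$, we have $D\Delta\,V_3=-\Delta+(D\Phi(p)p-\Phi(p))$. The last bracket is bounded and vanishes for $|p|>6$. For $|p|\le6$ and $|s|>r_0$, the quantity $|\Delta|$ is as large as we wish if $r_0$ is large.

The three domains cover $\mathbb R^8$. Glue the fields with a smooth partition of unity subordinate to this cover. The resulting field $V$ is smooth and satisfies (C1), because that inequality is preserved under convex combinations.

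The field $V$ equals $V_1$ near $s_*$, equals the linear field $A_3\oplus A_5$ near $0$, and equals $-s$ for large $|s|$. On the unit ball, $\eta^2=|q|^2$. Thus (H1)–(H3) hold.

**Conclusion.** The set $Z$ is the graph of $\Phi$ over the three-dimensional space of constant states $(p,0,0)$, and it is smooth except at $p=p_*$. Moreover, $\operatorname{dist}(s,\eta^{-1}(0))\le\eta(s)$. By Theorem 3(i) and (ii), $Z$ is a Lipschitz inertial manifold.

By Theorem 3(iii) and (iv), the two equilibria have Morse indices $1$ and $0$, and no eigenvalue in $(-\infty,0]$. Remark 1 then excludes every $C^1$ submanifold satisfying (2). $\square$

### C.3 Proof of Theorem 6

The method of steps shows that the time-$t$ maps of (8) are $C^1$ on $H^1(-\tau,0)$. The delayed nonlinearity and its derivative are bounded. There is therefore an absorbing set that is bounded in $H^2(-\tau,0)$, and hence a global attractor.

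At the equilibria $x=0$ and $x=1$, the linearization is

$$
\dot x=-x+bx(t-\tau),
$$

with $b=2$ and $b=-4$, respectively. Its semigroup is strongly continuous, and compact for $t\ge\tau$. It is also injective, because $x(t-\tau)=(\dot x(t)+x(t))/b$ recovers the past of a solution. Both equilibria are thus regular.

The eigenvalues, with their multiplicities, are the roots of $\lambda+1=be^{-\lambda\tau}$. With $\mu=(\lambda+1)\tau$, this equation becomes

$$
\mu e^\mu=\zeta,\qquad \zeta=b\tau e^\tau . \tag{C2}
$$

For $b=2$, there is exactly one real eigenvalue, which is simple and positive, so the Morse index is odd. For $b=-4$ and $\tau>\tau_0$, we have $\zeta<-1/e$. There is then no real eigenvalue, so the Morse index is even.

It remains to exclude odd resonances among the nonreal roots. A root $\mu=a+i\omega$ of (C2) with $\omega>0$ satisfies

$$
\sin\omega\ne0,\qquad a=-\omega\cot\omega,\qquad \zeta=-\frac{\omega}{\sin\omega}\,e^{-\omega\cot\omega}.
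$$

On each interval $(j\pi,(j+1)\pi)$, we have

$$
\frac{d}{d\omega}\log|\zeta|=\frac{(1-\omega\cot\omega)^2+\omega^2}{\omega}>0.
$$

Across this interval, $|\zeta|$ increases from $0$ to $\infty$ if $j\ge1$, and from $1/e$ to $\infty$ if $j=0$. The positive imaginary parts of the roots are therefore analytic functions $\omega_j(|\zeta|)\in(j\pi,(j+1)\pi)$. The index $j$ is odd when $\zeta>0$ and even when $\zeta<-1/e$.

For odd $j$, we have $\omega_j\to j\pi$ as $|\zeta|\to0$. For even $j$, we have $\omega_j\to(j+1)\pi$ as $|\zeta|\to\infty$. In both cases the limit is an odd multiple of $\pi$. A signed sum of an odd number of the $\omega_j$ therefore has a nonzero limit. Being analytic, it has only countably many zeros.

There are countably many such sums, and the map $\tau\mapsto\tau e^\tau$ is injective. Hence, for all but countably many $\tau>\tau_0$, neither equilibrium has an odd resonance. Theorem 1 completes the proof. $\square$

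## References

M. Anikushin (2020). Nonlinear semigroups for delay equations in Hilbert spaces, inertial manifolds and dimension estimates. arXiv:2004.13141.

Y. Benyamini and J. Lindenstrauss (2000). *Geometric Nonlinear Functional Analysis*, Vol. 1. American Mathematical Society.

G. Buza and G. Haller (2025). Existence of spectral submanifolds in time delay systems. arXiv:2512.22062.

C. Chicone (2003). Inertial and slow manifolds for delay equations with small delays. *J. Differential Equations* 190, 364–406.

A. Eden, V. Kalantarov and S. Zelik (2013). Counterexamples to regularity of Mañé projections in the theory of attractors. *Russian Math. Surveys* 68, 199–226. Numbering refers to arXiv:1108.0217.

K.-J. Engel and R. Nagel (2000). *One-Parameter Semigroups for Linear Evolution Equations*. Springer.

C. Foias, G. R. Sell and R. Temam (1988). Inertial manifolds for nonlinear evolutionary equations. *J. Differential Equations* 73, 309–353.

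D. Henry (1981). *Geometric Theory of Semilinear Parabolic Equations*. Lecture Notes in Mathematics 840, Springer.

M. W. Hirsch, C. C. Pugh and M. Shub (1977). *Invariant Manifolds*. Lecture Notes in Mathematics 583, Springer.

A. Kostianko and S. Zelik (2017). Inertial manifolds for 1D reaction-diffusion-advection systems. Part I: Dirichlet and Neumann boundary conditions. *Commun. Pure Appl. Anal.* 16, 2357–2376.

A. Kostianko and S. Zelik (2018). Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions. *Commun. Pure Appl. Anal.* 17, 285–317.

I. Kukavica (2026). Inertial manifolds for second-order parabolic equations in one space dimension. arXiv:2611.39185.

M. C. Mackey and L. Glass (1977). Oscillation and chaos in physiological control systems. *Science* 197, 287–289.

J. Mallet-Paret and G. R. Sell (1988). Inertial manifolds for reaction diffusion equations in higher space dimensions. *J. Amer. Math. Soc.* 1, 805–866.

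A. V. Romanov (2000a). Three counterexamples in the theory of inertial manifolds. *Math. Notes* 68, 378–385.

A. V. Romanov (2000b). Finite-dimensional limiting dynamics for dissipative parabolic equations. *Sb. Math.* 191, 415–429.

A. V. Romanov (2013). Parabolic equation with nonlocal diffusion without a smooth inertial manifold. arXiv:1306.4249.

A. V. Romanov (2020). Final dynamics of systems of nonlinear parabolic equations on the circle. arXiv:2011.01822.

A. Zeghib (1995). Subsystems of Anosov systems. *Amer. J. Math.* 117, 1431–1448.

S. Zelik (2014). Inertial manifolds and finite-dimensional reduction for dissipative PDEs. *Proc. Roy. Soc. Edinburgh Sect. A* 144, 1245–1327.
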